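\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\Ann}{{\rm Ann}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\mac}[1]{\langle #1 \rangle}

\begin{document}
\title[Symmetric decompositions and face numbers of balls]
{Symmetric decompositions, multicomplexes and the face numbers of
triangulated balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $g$-theorem determines the face numbers of triangulated spheres.
The corresponding problem for balls goes back to Billera and Lee and
has been solved in dimensions up to four. This paper solves it in
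dimensions five and six, by explicit inequalities, and in all
dimensions for balls whose boundary is a vertex-induced subcomplex. The
second result says that the two parts of the symmetric decomposition of
the $h$-polynomial of such a ball are governed by a single multicomplex
with two kinds of variables. The proofs combine anisotropy in
characteristic two, Green's hyperplane restriction theorem and a
two-sided version of squeezed balls.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The face numbers of an $(n-1)$-dimensional simplicial complex $\Delta$
are encoded by the polynomial
\[ h(\Delta,x) \ = \ \sum_{F \in \Delta} x^{|F|} (1-x)^{n-|F|} \ = \
   \sum_{i=0}^n h_i(\Delta) x^i , \]
whose coefficients form the $h$-vector of $\Delta$. By the $g$-theorem,
$(h_0,\dots,h_n)$ is the $h$-vector of a triangulated sphere if and
only if it is symmetric and
$(h_0, h_1 - h_0,\dots,h_{\lfloor n/2 \rfloor} -
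h_{\lfloor n/2 \rfloor - 1})$ is an $M$-sequence, that is, counts the
monomials of a multicomplex by degree. Sufficiency is due to Billera
and Lee \cite{BL81a}. Necessity was proven by Stanley \cite{Sta80} for
polytopes and, much later, for all spheres \cite{Ad18, PP20, APP21,
KX23}.

Much less is known about balls. Billera and Lee \cite{BL81b} proposed a
characterization of their $h$-vectors. It holds in dimensions three and
four, by work of Lee and Schmidt \cite{LS11}, but Kolins \cite{Ko11}
disproved it in every dimension from five on. He also constructed a
large family of balls and conjectured that it accounts for all
$h$-vectors in dimension five. To our knowledge, no case beyond
dimension four has been settled.

The $h$-polynomial of a triangulation $\Delta$ of the
$(n-1)$-dimensional ball splits as
\begin{equation} \label{eq:dec}
h(\Delta,x) \ = \ h(\partial\Delta,x) + \theta(\Delta,x),
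\end{equation}
where the summands are symmetric, with centers $(n-1)/2$ and $n/2$.
Athanasiadis and Tzanaki \cite{AT21} proved that this symmetric
decomposition is real-rooted for several kinds of subdivisions. They
also singled out the class of balls for which it should behave well in
general, namely those in which $\partial\Delta$ is a
\emph{vertex-induced} subcomplex, so that every interior face has an
interior vertex. The class contains the barycentric subdivisions of all
polyhedral balls and the antistars of vertices in flag spheres. For its
members $\theta(\Delta,x)$ is unimodal, by a Lefschetz theorem of
Adiprasito and Yashfe \cite{AY21}; see also \cite{Ath22}.
Real-rootedness is too much to ask even for barycentric subdivisions of
polytopes \cite{FFP26}. This leaves the basic question of which
decompositions (\ref{eq:dec}) actually occur. Our main theorem answers
it.

\begin{theorem} \label{thm:main}
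Let $n \ge 2$ and $k = \lfloor n/2 \rfloor$. The following are
equivalent for a sequence of integers $h = (h_0, h_1,\dots,h_n)$.
\begin{itemize}
\item[{\rm (i)}]
$h$ is the $h$-vector of a triangulation of the $(n-1)$-dimensional
ball with vertex-induced boundary.
\item[{\rm (ii)}]
There exist a multicomplex $\Gamma$ and a set $Y$ of variables such
that, for $0 \le i \le k$, there are exactly $h_i - h_{i-1}$ monomials
of degree $i$ in $\Gamma$, and exactly $h_i - h_{n-i}$ of these involve
only variables from $Y$.
\end{itemize}
\end{theorem}

Here $h_{-1} = 0$. In terms of (\ref{eq:dec}), the monomials of
$\Gamma$ supported on $Y$ count the successive differences of the
coefficients of $h(\partial\Delta,x)$, up to the middle, and the other
monomials count those of $\theta(\Delta,x)$. When $\Delta$ is a cone
over a sphere, $Y$ contains all variables and one recovers the
$g$-theorem. Forgetting the first summand gives the following exact
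form of the unimodality of the second. It is a counterpart for balls of
the classification of complementary vectors of doubly Cohen--Macaulay
complexes by Larson and Stapledon \cite{LS25}.

\begin{corollary} \label{cor:theta}
Let $n \ge 2$, $k = \lfloor n/2 \rfloor$ and let $\theta(x) =
\sum_{i=1}^{n-1} \theta_i x^i \in \ZZ[x]$ be nonzero, with $\theta_i =
\theta_{n-i}$ for all $i$. Then $\theta(x) = \theta(\Delta,x)$ for some
triangulation $\Delta$ of the $(n-1)$-dimensional ball with
vertex-induced boundary if and only if $\theta_1 \ge 1$ and
$(1, \theta_2 - \theta_1,\dots,\theta_k - \theta_{k-1})$ is an
$M$-sequence.
\end{corollary}

Our second theorem makes no assumption on the boundary. For an integer
$a \ge 0$, let $\rho(a)$ be the least $r \ge 0$ with $\binom{r+1}{2}
\ge a$, and let $a^{\mac{2}}$ be Macaulay's bound, recalled in
Section~\ref{sec:pre}.

\begin{theorem} \label{thm:56}
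Let $n \in \{6, 7\}$. A sequence of integers $(1, h_1,\dots,h_{n-1},
0)$ is the $h$-vector of a triangulation of the $(n-1)$-dimensional
ball if and only if the following hold:
\begin{itemize}
\item[{\rm (a)}]
$h_3 \ge h_4 \ge \cdots \ge h_{n-1} \ge 0$ and $h_2 \ge h_{n-2}$,
\item[{\rm (b)}]
$h_3 - h_{n-3} \le (h_2 - h_{n-2})^{\mac{2}}$,
\item[{\rm (c)}]
$h_1 \ge c$ and $h_3 \le h_2 + (h_2 - c)^{\mac{2}}$, where
\[ c \ = \ \max \left\{ \rho(h_2), \ h_{n-1} + \rho(h_2 - h_{n-2})
   \right\}. \]
\end{itemize}
\end{theorem}

Condition (a) forces $c \le h_2$, and (b) is vacuous for $n=6$. The new
obstruction is the second inequality in (c). For instance, Kolins'
counterexample $(1,4,5,7,3,2,0)$ has $c=4$, so that (c) would require
$h_3 \le 6$. For $n=6$ our balls are obtained essentially by Kolins'
construction, and thus the theorem confirms that this construction is
exhaustive in dimension five. For $n=7$ a further construction is
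needed. The new inequality belongs to a family which is valid in all
dimensions (Theorem~\ref{thm:ineq}). We do not characterize the
$h$-vectors of arbitrary balls of dimension seven or more.

The paper is organized as follows. Section~\ref{sec:pre} collects
background. Section~\ref{sec:alg} extracts from the anisotropy theorem
of Papadakis and Petrotou the algebraic structure behind all our
necessary conditions. Section~\ref{sec:squeezed} constructs the balls
behind all our sufficient ones. Theorem~\ref{thm:main} and
Corollary~\ref{cor:theta} are proven in Section~\ref{sec:main}, and
Theorem~\ref{thm:56} in Section~\ref{sec:56}. Section~\ref{sec:rem}
discusses what remains open.

\section{Preliminaries}
\label{sec:pre}

This section sets up terminology and states the standard results that
will be used. General references are \cite{BH98, StaCCA}.

\subsection{Multicomplexes}
A \emph{multicomplex} is a nonempty finite set $\Gamma$ of monomials
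which is closed under taking divisors. Its \emph{degree sequence} lists
the numbers of its monomials of degrees $0, 1, 2,\dots$, and an
\emph{$M$-sequence} is the degree sequence of a multicomplex. We write
$\Gamma[Y]$ for the set of monomials of $\Gamma$ which involve only
variables from $Y$.

Monomials of a given degree in $y_1, y_2,\dots$ are ordered reverse
lexicographically. For quadrics this order begins $y_1^2, y_1y_2,
y_2^2, y_1y_3,\dots$. A multicomplex is \emph{compressed} if it is an
initial segment in each degree, and \emph{shifted} if it is closed
under replacing a factor $y_{j+1}$ by $y_j$. Compressed multicomplexes
are shifted.

Given positive integers $a$ and $i$, write $a = \sum_{j=p}^i
\binom{a_j}{j}$ with $a_i > \cdots > a_p \ge p \ge 1$, and set
\[ a^{\mac{i}} \ = \ \sum_{j=p}^i \binom{a_j+1}{j+1}, \qquad
   a_{\mac{i}} \ = \ \sum_{j=p}^i \binom{a_j-1}{j} . \]
Both are zero for $a=0$, and both are nondecreasing in $a$.

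\begin{theorem} \label{thm:MG}
{\rm (See \cite[Section~4.2]{BH98}.)}
\begin{itemize}
\item[{\rm (a)}] {\rm (Macaulay)}
A sequence $(1, c_1,\dots,c_k)$ of nonnegative integers is an
$M$-sequence if and only if $c_{i+1} \le c_i^{\mac{i}}$ for $1 \le i <
k$, if and only if it is the degree sequence of a compressed
multicomplex. The Hilbert function of a standard graded algebra
satisfies these inequalities.
\item[{\rm (b)}] {\rm (Green)}
If $R$ is a standard graded algebra over an infinite field and $\ell
\in R_1$ is general, then $\dim (R/\ell R)_i \le (\dim R_i)_{\mac{i}}$
for $i \ge 1$.
\end{itemize}
\end{theorem}

Among the first $a$ quadrics exactly $\rho(a)$ variables occur, and
exactly $\rho(a)$ of these quadrics are divisible by $y_1$. We have
$0 \le \rho(a+1) - \rho(a) \le 1$, and Pascal's rule gives
\begin{equation} \label{eq:rho}
a_{\mac{2}} \ = \ a - \rho(a), \qquad
a^{\mac{2}} \ = \ a + (a - \rho(a))^{\mac{2}} .
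\end{equation}

\subsection{Balls and spheres}
Let $B$ triangulate the $(n-1)$-dimensional ball. The sum of $x^{|F|}
(1-x)^{n-|F|}$ over the interior faces $F$ of $B$ equals $x^n h(B,1/x)$
\cite[Section~II.7]{StaCCA}. Hence
\begin{equation} \label{eq:bd}
h_i(\partial B) - h_{i-1}(\partial B) \ = \ h_i(B) - h_{n-i}(B).
\end{equation}
The \emph{cap} of $B$ is the $(n-1)$-dimensional sphere $\Sigma = B
\cup (v \ast \partial B)$, where $v$ is a new vertex. Since
$h(\Sigma,x) = h(B,x) + x h(\partial B,x)$, Equation~(\ref{eq:bd})
gives
\begin{equation} \label{eq:cap}
h_i(\Sigma) - h_{i-1}(\Sigma) \ = \ h_i(B) - h_{n+1-i}(B).
\end{equation}

We need two facts about piecewise linear (PL) balls
\cite[Chapter~3]{RS72}. First, two PL balls of equal dimension which
meet in a PL ball of codimension one, contained in the boundary of
each, form a PL ball. Second, let $X$ be a PL ball which is a
subcomplex of a PL sphere $\Sigma$ of the same dimension $n-1$, and let
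$\Sigma - X$ be the complex generated by the facets of $\Sigma$ outside
$X$. Then $\Sigma - X$ is a PL ball which meets $X$ precisely in their
common boundary. Its faces are those of $\Sigma$ which are not interior
to $X$, and therefore
\begin{equation} \label{eq:compl}
h_i(\Sigma - X) \ = \ h_i(\Sigma) - h_{n-i}(X).
\end{equation}

\section{Face rings of balls}
\label{sec:alg}

We denote by $\KK[\Delta]$ the face ring of a simplicial complex
$\Delta$ over a field $\KK$, and by $t_u$ the variable of the vertex
$u$. The only deep result we use is the following one.

\begin{theorem} \label{thm:PP}
{\rm (\cite{PP20}; see also \cite{APP21, KX23})}
Let $\Sigma$ triangulate the $(n-1)$-dimensional sphere and let $\FF$
be a field of characteristic two. Let $\KK = \FF(a_{ju})$, with one
indeterminate $a_{ju}$ for each $1 \le j \le n$ and each vertex $u$,
and let $\Theta$ consist of the $n$ linear forms $\sum_u a_{ju} t_u$.
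Then $w^2 \ne 0$ for every nonzero homogeneous $w \in \KK[\Sigma] /
(\Theta)$ of degree at most $n/2$.
\end{theorem}

The next proposition is a relative Lefschetz statement in the spirit of
\cite{Ad18, AY21}. The device of differentiating a square comes from
\cite{PP20}. What matters for us in part (b) is that the Lefschetz
element can be chosen inside the ideal $N$.

\begin{proposition} \label{prop:QN}
Let $\Delta$ triangulate the $(n-1)$-dimensional ball, $n \ge 2$, and
let $k = \lfloor n/2 \rfloor$. There exist a standard graded algebra
$Q$ over an infinite field and a homogeneous ideal $N \subseteq Q$,
with $\dim Q_i = h_i(\Delta)$ for all $i$ and $\dim N_i =
h_{n-i}(\Delta)$ for $i \le k$, which have the following properties.
\begin{itemize}
\item[{\rm (a)}]
Multiplication by a general $\ell \in Q_1$ is injective on $N_i$ for
$i < k$.
\item[{\rm (b)}]
If $\partial\Delta$ is vertex-induced, then $N$ is generated by $N_1$,
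and multiplication by some $\lambda \in N_1$ is injective on $Q_i$ for
$i < k$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Sigma = \Delta \cup (v \ast \partial\Delta)$ be the cap of
$\Delta$ and let $V$ be its vertex set. Take $\FF = \FF_2(\lambda_u : u
\in V)$, for indeterminates $\lambda_u$, and let $A = \KK[\Sigma] /
(\Theta)$ as in Theorem~\ref{thm:PP}. This is an Artinian Gorenstein
algebra with socle in degree $n$. Set
\[ Q \ = \ A / t_v A \ = \ \KK[\Delta]/(\Theta), \qquad
   J \ = \ \Ann_A (t_v), \]
and let $N$ be the image of $J$ in $Q$. Since $\Delta$ is
Cohen--Macaulay, $\dim Q_i = h_i(\Delta)$. By Gorenstein duality,
$\dim J_i = \dim Q_{n-i}$ and $\Ann_A(J) = t_v A$. Every element of
$J \cap t_v A$ has square zero, so Theorem~\ref{thm:PP} gives
\begin{equation} \label{eq:disjoint}
(J \cap t_v A)_i \ = \ 0 \qquad \text{for } i \le k.
\end{equation}
Thus $J \to N$ is bijective in degrees at most $k$, and $\dim N_i =
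h_{n-i}(\Delta)$ in that range.

For $U \subseteq V$ let $\lambda_U = \sum_{u \in U} \lambda_u t_u$. We
claim that
\begin{equation} \label{eq:claim}
w \in A_i, \ \ i < k, \ \ \lambda_U w = 0 \quad \Longrightarrow \quad
t_u w = 0 \ \text{ for all } u \in U.
\end{equation}
The forms in $\Theta$ do not involve $\lambda_u$, so $\partial /
\partial \lambda_u$ induces a derivation of the ring $A$. It kills
$w^2$, because the characteristic is two. Applying it to $\lambda_U w^2
= 0$ yields $t_u w^2 = 0$. Hence $(t_u w)^2 = 0$, and since $t_u w$ has
degree at most $k$, Theorem~\ref{thm:PP} proves the claim.

Take $U = V$ in (\ref{eq:claim}). As $A$ has no socle below degree $n$,
multiplication by $\lambda_V$ is injective on $A_i$, hence on $J_i$,
hence on $N_i$, for $i < k$. Injectivity is an open condition on the
linear form, so (a) follows.

For (b), let $I$ be the annihilator of $t_v$ in $\KK[\Sigma]$. It is
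generated by the monomials of the interior faces of $\Delta$. The
sequence
\[ 0 \longrightarrow (\KK[\Sigma]/I)(-1)
   \stackrel{t_v}{\longrightarrow} \KK[\Sigma] \longrightarrow
   \KK[\Delta] \longrightarrow 0 \]
stays exact modulo $\Theta$, which is regular on $\KK[\Delta]$. Hence
$J$ is the image of $I$ in $A$. If $\partial\Delta$ is vertex-induced,
it follows that $J$ is generated by the $t_u$ with $u$ in the set $U$
of interior vertices of $\Delta$. In particular, $N$ is generated by
$N_1$. Let $\lambda \in N_1$ be the image of $\lambda_U$. Suppose that
$w \in A_i$, $i < k$, and $\lambda_U w \in t_v A$. Since $\lambda_U \in
J$, (\ref{eq:disjoint}) gives $\lambda_U w = 0$. By (\ref{eq:claim}) we
get $w \in \Ann_A(J) = t_v A$. So $\lambda$ is injective on $Q_i$.
\end{proof}

\section{Two-sided squeezed balls}
\label{sec:squeezed}

Billera and Lee \cite{BL81a} and Kalai \cite{Ka88} attach a ball to a
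shifted multicomplex by sliding pairs of consecutive integers to the
right. We let pairs slide in both directions, one for each kind of
variable.

Fix $k \ge 1$ and two sets of variables $Y = \{y_1, y_2,\dots\}$ and
$Z = \{z_1, z_2,\dots\}$. A multicomplex in these variables is
\emph{doubly shifted} if it is closed under replacing a factor
$y_{j+1}$ by $y_j$, and under replacing a factor $z_{j+1}$ by $z_j$.

\begin{lemma} \label{lem:compress}
For every multicomplex $\Gamma$ in the variables $Y \cup Z$, there is a
doubly shifted multicomplex which has the same number of monomials as
$\Gamma$ in each bidegree.
\end{lemma}

\begin{proof}
For each monomial $w$ in $Z$, the monomials $m$ in $Y$ with $mw \in
\Gamma$ form a multicomplex, or the empty set. Replace it by the
compressed one with the same degree sequence. This operation preserves
inclusions, so the result is a multicomplex which is shifted in $Y$.
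Now do the same with the roles of $Y$ and $Z$ exchanged. Again
inclusions are preserved, so we obtain a multicomplex which is shifted
in $Z$ and is still shifted in $Y$.
\end{proof}

Encode a monomial $m = y_{i_1} \cdots y_{i_p} z_{j_1} \cdots z_{j_q}$
of degree at most $k$, where $i_1 \le \cdots \le i_p$ and $j_1 \le
\cdots \le j_q$, by the weakly increasing sequence
\[ s(m) \ = \ (s_1,\dots,s_k) \ = \
   (-j_q,\dots,-j_1, 0,\dots,0, i_1,\dots,i_p), \]
and let
\[ F(m) \ = \ \bigcup_{r=1}^k \, \{ 2r-1+s_r, \ 2r+s_r \} \
   \subset \ \ZZ . \]
This is a union of $k$ disjoint pairs of consecutive integers, and it
determines $m$. For a doubly shifted multicomplex $\Gamma$ of degree at
most $k$, let $W(\Gamma)$ be the simplicial complex with facets $F(m)$,
$m \in \Gamma$.

\begin{proposition} \label{prop:W}
The complex $W(\Gamma)$ is a PL ball of dimension $2k-1$, and
$h_i(W(\Gamma))$ is the number of monomials of degree $i$ in $\Gamma$.
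Moreover, $W(\Gamma[Y])$ is a vertex-induced subcomplex of $W(\Gamma)$.
\end{proposition}

\begin{proof}
Write $m' \preceq m$ if each entry of $s(m')$ lies weakly between $0$
and the corresponding entry of $s(m)$. One can then pass from $s(m)$ to
$s(m')$ through weakly increasing sequences by moving one entry at a
time one step towards $0$. Each step lowers the index of a variable by
one or removes a factor $y_1$ or $z_1$. Hence $\Gamma$ is an order
ideal for $\preceq$. For $s(m) = (s_1,\dots,s_k)$ set
\[ R(m) \ = \ \{ 2r + s_r : s_r > 0 \} \, \cup \,
              \{ 2r - 1 + s_r : s_r < 0 \} , \]
so that $|R(m)| = \deg m$. We verify two properties.

(1) \emph{For each $u \in R(m)$, we have $F(m) \sm \{u\} \subset F(m')$
for some $m' \prec m$.} By symmetry we may assume that $u = 2r + s_r$
with $s_r > 0$. Let $r_0$ be the least index with $s_{r_0} = s_r$, and
decrease $s_{r_0},\dots,s_r$ by one. The new sequence is weakly
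increasing, so it equals $s(m')$ for some $m' \prec m$. The interval
$[2r_0 - 1 + s_r, u] \subseteq F(m)$ has moved one step to the left, so
$u$ is the only element of $F(m)$ missing from $F(m')$.

(2) \emph{If $R(m) \subseteq F(m')$, then $m \preceq m'$.} Write $s(m')
= (s'_1,\dots,s'_k)$ and suppose that $s_r > 0$. The numbers $2j +
s_j$, for $r \le j \le k$, differ pairwise by at least two. They
therefore lie in $k-r+1$ different pairs of $F(m')$, and the smallest
of them lies in one of the first $r$ pairs. Thus $2r + s_r \le 2r +
s'_r$. Symmetrically, $s_r < 0$ implies $s'_r \le s_r$.

By (1) and (2), any linear extension of $\preceq$ is a shelling of
$W(\Gamma)$ in which $R(m)$ is the minimal new face of $F(m)$. This
gives the $h$-vector. By Gale's evenness condition, any finitely many
of the sets $F(m)$ are facets of one cyclic $2k$-polytope. Hence no
$(2k-1)$-element set lies in more than two of them. A shellable complex
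with this property is a PL ball or sphere \cite[Theorem~11.4]{Bj95},
and $W(\Gamma)$ is a ball because $h_{2k}(W(\Gamma)) = 0$.

Finally, write $m \in \Gamma$ as $m_Y m_Z$, with $m_Y \in \Gamma[Y]$
and $m_Z$ a monomial of degree $q$ in $Z$. The sets $F(m)$ and $F(m_Y)$
have the same last $k-q$ pairs. The first $q$ pairs of $F(m)$ consist
of integers less than $2q$, and those of $F(m_Y)$ form the interval
$[1,2q]$. So every positive element of $F(m)$ lies in $F(m_Y)$. This
shows that $W(\Gamma[Y])$ is the subcomplex of $W(\Gamma)$ induced on
the positive vertices.
\end{proof}

The following one-sided statement is in substance due to Billera and
Lee \cite{BL81a} and underlies the construction in \cite{Ko11}. Let $O$
be a shifted multicomplex of degree at most $k$ in the variables $y_2,
y_3,\dots$, and let $\widehat{O}$ consist of the monomials $m y_1^j$ of
degree at most $k$ with $m \in O$. This is a shifted multicomplex in
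$Y$. Let $W'(O)$ be generated by the $F(m)$ for those $m \in
\widehat{O}$ which have degree exactly $k$. It is a translate of the
ball which Proposition~\ref{prop:W} attaches to $O$ after renaming
$y_{j+1}$ as $y_j$, and its vertices are at least $2$. Set
\[ V(O) \ = \ 1 \ast W'(O), \qquad \Sigma(O) \ = \ \partial V(O) \ = \
   W'(O) \cup (1 \ast \partial W'(O)). \]
Thus $V(O)$ is a PL ball of dimension $2k$ whose $h$-vector is the
degree sequence of $O$, and $\Sigma(O)$ is the cap of $W'(O)$.

\begin{lemma} \label{lem:contain}
If $E \subseteq \widehat{O}$ is a shifted multicomplex, then $W(E)$ is
a subcomplex of $\Sigma(O)$.
\end{lemma}

\begin{proof}
Let $m \in \widehat{O}$ have degree $k-j$. If $j=0$, then $F(m) \in
W'(O)$. Otherwise $F(m) \sm \{1\} = F(m y_1^j) \sm \{2j+1\}$. This set
lies in no third set of the form $F(m')$, and of these two only
$F(m y_1^j)$ belongs to $W'(O)$. So it is a face of $\partial W'(O)$,
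and $F(m) \in 1 \ast \partial W'(O)$.
\end{proof}

\section{The main theorem}
\label{sec:main}

\noindent
\emph{Proof of Theorem~\ref{thm:main}}.
Assume (i), and let $Q$, $N$ and $\lambda$ be as in
Proposition~\ref{prop:QN}. The algebra $R = Q / \lambda Q$ has
dimension $h_i - h_{i-1}$ in each degree $i \le k$. Choose a basis
$Y \cup Z$ of $R_1$ such that $Z$ is a basis of the image of $N_1$.
Since $\lambda \in N$ and $N$ is generated by $N_1$, we have $R/(Z) =
Q/N$, and this algebra has dimension $h_i - h_{n-i}$ in each degree $i
\le k$.

Write $R = \KK[Y,Z]/L$ and take the reverse lexicographic term order in
which the variables of $Z$ are the smallest. Then ${\rm in}(L + (Z)) =
{\rm in}(L) + (Z)$ \cite[Proposition~15.12]{Ei95}. Let $\Gamma$ be the
multicomplex of monomials of degree at most $k$ outside ${\rm in}(L)$.
In these degrees, $\Gamma$ is a basis of $R$ and $\Gamma[Y]$ is a basis
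of $R/(Z)$. This proves (ii).

Conversely, assume (ii). By truncation and Lemma~\ref{lem:compress}, we
may assume that $\Gamma$ has degree at most $k$ and is doubly shifted.
If $n = 2k$, let $W = W(\Gamma)$ and $X = W(\Gamma[Y])$. If $n = 2k+1$,
let $W$ and $X$ be the cones over these complexes, with a common new
apex. By Proposition~\ref{prop:W}, $W$ and $X$ are PL balls of
dimension $n-1$ and $X$ is vertex-induced in $W$. For $i \le k$ we have
\[ h_i(W) \ = \ h_i - h_{i-1}, \qquad h_i(X) \ = \ h_i - h_{n-i}, \]
and all later entries of these $h$-vectors vanish. Note that $h_k(X) =
0$ when $n = 2k$.

Let $\Sigma$ be the cap of $W$ and let $\Delta = \Sigma - X$. By
(\ref{eq:cap}) and the symmetry of the $h$-vector of a sphere,
$h_i(\Sigma) = h_{n-i}(\Sigma) = h_i$ for $i \le k$. For these $i$,
Equation~(\ref{eq:compl}) gives
\[ h_i(\Delta) \ = \ h_i - h_{n-i}(X) \ = \ h_i, \qquad
   h_{n-i}(\Delta) \ = \ h_i - h_i(X) \ = \ h_{n-i}. \]
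Since $X$ is vertex-induced in $\Sigma$, a face of $\Delta$ with all
its vertices in $\partial\Delta = \partial X$ belongs to $X$, and hence
to $\Delta \cap X = \partial\Delta$. So $\partial\Delta$ is
vertex-induced in $\Delta$.
\qed

\medskip
\noindent
\emph{Proof of Corollary~\ref{cor:theta}}.
Let $\Delta$ and $\Gamma$ correspond as in Theorem~\ref{thm:main}, with
$\Gamma$ of degree at most $k$. By (\ref{eq:dec}) and (\ref{eq:bd}),
the coefficient of $x^i$ in $(1-x)\theta(\Delta,x)$ counts the
monomials of degree $i$ in $\Gamma \sm \Gamma[Y]$, for $i \le k$. These
numbers determine $\theta(\Delta,x)$, by its symmetry.

Suppose that $\theta(\Delta,x) = \theta(x)$. Since $\theta(x) \ne 0$,
the variables $z_1,\dots,z_{\theta_1}$ of $\Gamma$ outside $Y$ form a
nonempty set. Let $\Gamma_j$ consist of the monomials $m$ which involve
none of $z_1,\dots,z_{j-1}$ and satisfy $z_j m \in \Gamma$. Each
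$\Gamma_j$ is a multicomplex, and $\Gamma \sm \Gamma[Y]$ is the
disjoint union of the sets $z_j \Gamma_j$. The union of copies of the
$\Gamma_j$ on disjoint sets of variables is then a multicomplex with
degree sequence $(1, \theta_2 - \theta_1,\dots,\theta_k -
\theta_{k-1})$.

Conversely, let $\Gamma'$ be a multicomplex in $Y$ with this degree
sequence, and set $\Gamma = \Gamma' \cup z_1 \Gamma' \cup
\{z_2,\dots,z_{\theta_1}\}$. Since $\Gamma[Y] = \Gamma'$ has degree
less than $k$, there is a unique sequence $h$ for which $\Gamma$ and
$Y$ satisfy condition (ii) of Theorem~\ref{thm:main}. The resulting
ball has $\theta(\Delta,x) = \theta(x)$.
\qed

\begin{example} \rm
Athanasiadis and Tzanaki \cite[Section~7]{AT21} asked which balls
satisfy $h_1/h_{n-1} \ge h_2/h_{n-2} \ge \cdots$, a condition which
yields interlacing symmetric decompositions after subdivision. A
vertex-induced boundary does not suffice. Let $n=5$ and let $\Gamma$
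consist of $z_1, z_2, z_3, z_4$ and all monomials of degree at most two
in $y_1, y_2$. The corresponding ball has $h$-vector $(1,7,10,7,5,0)$,
and $7/5 < 10/7$.
\qed
\end{example}

\section{Balls of dimension five and six}
\label{sec:56}

We begin with conditions which hold in all dimensions. Part (a) of the
next theorem is a known consequence of the Lefschetz property for
spheres. Part (b) is the new restriction.

\begin{theorem} \label{thm:ineq}
Let $(h_0,\dots,h_n)$ be the $h$-vector of a triangulation of the
$(n-1)$-dimensional ball, $n \ge 2$, and let $k = \lfloor n/2 \rfloor$.
\begin{itemize}
\item[{\rm (a)}]
We have $h_{n-k} \ge \cdots \ge h_{n-1} \ge h_n = 0$, and
$(h_i - h_{n-i})_{0 \le i \le k}$ is an $M$-sequence.
\item[{\rm (b)}]
For $2 \le i \le k$ we have $h_{i+1} - h_i \le u_i^{\mac{i}}$, where
\[ u_i \ = \ \min \left\{ (h_i)_{\mac{i}}, \ (h_i - h_{n-i})_{\mac{i}}
   + h_{n-i} - h_{n-i+1} \right\}. \]
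\end{itemize}
\end{theorem}

\begin{proof}
Let $Q$ and $N$ be as in Proposition~\ref{prop:QN}, let $G = Q/N$ and
let $\ell \in Q_1$ be general. Part (a) follows from the injectivity of
$\ell$ on $N_i$ for $i < k$ and from Macaulay's theorem for $G$.

For (b), consider the exact sequence
\[ N / \ell N \longrightarrow Q / \ell Q \longrightarrow G / \ell G
   \longrightarrow 0. \]
In degree $i$, the first term has dimension $h_{n-i} - h_{n-i+1}$. By
Green's theorem for $G$, the third has dimension at most $(h_i -
h_{n-i})_{\mac{i}}$. Together with Green's theorem for $Q$, this gives
$\dim (Q/\ell Q)_i \le u_i$. Macaulay's theorem for $Q/\ell Q$ now
yields
\[ h_{i+1} - h_i \ \le \ \dim (Q/\ell Q)_{i+1} \ \le \ u_i^{\mac{i}}.
   \qedhere \]
\end{proof}

For the rest of this section $k=3$. We need a supply of shifted
multicomplexes to which Lemma~\ref{lem:contain} applies.

\begin{lemma} \label{lem:E}
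Let $O$ be a compressed multicomplex in $y_2, y_3,\dots$ with degree
sequence $(1, o_1, o_2, o_3)$. Suppose that the integers $e_1, e_2,
e_3$ satisfy
\[ 0 \le e_3 \le e_2, \qquad \rho(e_2) \le e_1 \le o_1 + 1, \qquad
   e_2 - \rho(e_2) \le o_2 . \]
Then $\widehat{O}$ contains a shifted multicomplex $E$ with degree
sequence $(1, e_1, e_2, e_3)$.
\end{lemma}

\begin{proof}
Let $E$ consist of $1$, the variables $y_1,\dots,y_{e_1}$, the first
$e_2$ quadrics in $Y$, and the products of $y_1$ with the first $e_3$
quadrics. This is a shifted multicomplex. Its quadrics which are not
divisible by $y_1$ are the first $e_2 - \rho(e_2)$ quadrics in $y_2,
y_3,\dots$, and these lie in $O$. Hence $E \subseteq \widehat{O}$.
\end{proof}

\noindent
\emph{Proof of Theorem~\ref{thm:56}}.
Throughout, write $a = h_2 - h_{n-2}$.

\emph{Necessity.} Conditions (a) and (b) follow from
Theorem~\ref{thm:ineq}~(a). That statement also gives $\rho(a) \le h_1
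- h_{n-1}$, and Macaulay's theorem for $Q$ gives $\rho(h_2) \le h_1$.
Thus $c \le h_1$. By (\ref{eq:rho}),
\[ u_2 \ = \ \min \{ h_2 - \rho(h_2), \ a - \rho(a) + h_{n-2} -
   h_{n-1} \} \ = \ h_2 - c , \]
so Theorem~\ref{thm:ineq}~(b) completes the proof of (c).

\emph{Sufficiency.} Gluing a simplex with one new vertex along a facet
of the boundary of a ball increases $h_1$ by one and changes no other
entry. We may therefore assume that $h_1 = c$. If $h_2 = 0$, then the
sequence is $(1,0,\dots,0)$ and is realized by a simplex. So let $h_2
\ge 1$, whence $c \ge 1$. Since $h_{n-1} \le h_{n-2}$ and $\rho(h_2)
\le \rho(a) + h_{n-2}$, we have
\begin{equation} \label{eq:room}
0 \ \le \ a - \rho(a) \ \le \ h_2 - c .
\end{equation}
Set $H = \max \{h_2, h_3\}$. As $h_3 \ge h_{n-2}$, we have $0 \le H -
h_3 \le a$. From $\rho(h_2) \le c$ we get $h_2 - c \le \binom{c}{2}$.
Together with (\ref{eq:room}) and (c), this shows that
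\[ (1, \ c-1, \ h_2 - c, \ H - h_2) \]
is the degree sequence of a compressed multicomplex $O'$ in $y_2,
y_3,\dots$.

Let $n = 6$. By (\ref{eq:cap}), the sphere $\Sigma(O')$ has $h$-vector
$(1, c, h_2, H, h_2, c, 1)$. Lemma~\ref{lem:E} gives a shifted
multicomplex $E \subseteq \widehat{O'}$ with degree sequence $(1, c -
h_5, a, H - h_3)$. By Lemma~\ref{lem:contain} and (\ref{eq:compl}), the
ball $\Sigma(O') - W(E)$ has the required $h$-vector.

Let $n = 7$. The cap $\Sigma = V(O') \cup (v \ast \Sigma(O'))$ of
$V(O')$ has $h$-vector $(1, c, h_2, H, H, h_2, c, 1)$. By
(\ref{eq:compl}), it suffices to find a six-dimensional PL ball $X
\subset \Sigma$ with $h$-vector
\begin{equation} \label{eq:X}
(1, \ c - h_6, \ a, \ H - h_4, \ H - h_3, \ 0, \ 0, \ 0).
\end{equation}
If $c = h_6$, then $a = 0$. Conditions (a) and (b) then give $h_3 = h_4
\ge h_5 = h_2$, so a single facet of $\Sigma$ will do. Assume that $c >
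h_6$ and define
\[ \begin{array}{lll}
o_1 = c - h_6 - 1, \ & o_2 = a - \rho(a), &
o_3 = \max \{ H - h_4 - a, \, 0 \}, \\[3pt]
e_1 = \rho(a), & e_2 = \min \{ H - h_4, \, a \}, \ & e_3 = H - h_3.
\end{array} \]

We check that $(1, o_1, o_2, o_3)$ is an $M$-sequence. Since $\rho(a)
\le c - h_6 = o_1 + 1$, we have $o_2 \le \binom{\rho(a)}{2} \le
\binom{o_1+1}{2}$. Because $h_4 \ge h_5$, we also have
\begin{equation} \label{eq:o3}
H - h_4 - a \ \le \ H - h_2 .
\end{equation}
So if $o_3 > 0$, then $H = h_3$, and (b) and (\ref{eq:rho}) give
\[ o_3 \ = \ h_3 - h_4 - a \ \le \ a^{\mac{2}} - a \ = \
   o_2^{\mac{2}} . \]
Let $O$ be the compressed multicomplex in $y_2, y_3,\dots$ with this
degree sequence. By (\ref{eq:room}) and (\ref{eq:o3}), $O \subseteq
O'$.

We have $e_3 \le e_2$, because $h_3 \ge h_4$ and $H - h_3 \le a$.
Moreover $e_2 \le a$, so that $\rho(e_2) \le e_1 \le o_1 + 1$ and $e_2
- \rho(e_2) \le o_2$. Lemma~\ref{lem:E} therefore gives a shifted
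multicomplex $E \subseteq \widehat{O} \subseteq \widehat{O'}$ with
degree sequence $(1, e_1, e_2, e_3)$. By Lemma~\ref{lem:contain},
$W(E)$ is a subcomplex of both $\Sigma(O)$ and $\Sigma(O')$. Hence
\[ X \ = \ V(O) \cup (v \ast W(E)) \]
is a subcomplex of $\Sigma$. It is the union of two six-dimensional PL
balls which meet in the five-dimensional PL ball $W(E)$, contained in
the boundary of each. So $X$ is a PL ball. Its faces outside $V(O)$ are
the sets $F \cup \{v\}$ with $F \in W(E)$, and therefore $h(X,x) =
h(V(O),x) + x h(W(E),x)$. Thus $X$ has $h$-vector
\[ (1, \ o_1 + 1, \ o_2 + e_1, \ o_3 + e_2, \ e_3, \ 0, \ 0, \ 0), \]
which is (\ref{eq:X}).
\qed

\section{Concluding remarks and open problems}
\label{sec:rem}

Theorem~\ref{thm:PP} holds for homology spheres over $\FF_2$
\cite{KX23}. So all our necessary conditions hold, with the same
proofs, for homology balls over $\FF_2$. On the other hand, all balls
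constructed here are PL. In the cases covered by
Theorems~\ref{thm:main} and~\ref{thm:56}, the set of $h$-vectors is
therefore the same for PL balls, topological balls and homology balls
over $\FF_2$.

The problem of Billera and Lee remains open for arbitrary balls of
dimension at least seven. Proposition~\ref{prop:QN}~(a) suggests the
following answer, obtained by requiring $Q$, $N$ and $\ell$ to be
monomial. We can prove neither implication in general.

\begin{question}
Let $k = \lfloor n/2 \rfloor$. Is $(h_0,\dots,h_n)$ the $h$-vector of a
triangulated ball of dimension $n-1$ if and only if there are
multicomplexes $\Gamma' \subseteq \Gamma$, with degree sequences
$(h_i - h_{n-i})_{0 \le i \le k}$ and $(h_i)_{0 \le i \le k}$, and a
variable $y$, such that $ym \in \Gamma$ for every $m \in \Gamma \sm
\Gamma'$ of degree less than $k$?
\end{question}

The difficulty with necessity is that passing to initial ideals need
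not preserve the injectivity of $\ell$ on $N$. In the proof of
Theorem~\ref{thm:main} this issue disappears, because the Lefschetz
element is injective on all of $Q$ in the relevant degrees and lies in
$N$.

Condition (ii) of Theorem~\ref{thm:main} is a finite condition, but
unlike Macaulay's it is not given by explicit inequalities. A version
of Macaulay's theorem for two kinds of variables would answer the
following question.

\begin{question}
Can condition {\rm (ii)} of Theorem~\ref{thm:main} be decided, for
fixed $n$, in time polynomial in the number of digits of the $h_i$?
\end{question}

\end{document}
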